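\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Cpl}{Cpl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CD}{CD}

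\begin{document}

\title[A short proof of stability for negative dimensions]{A short proof of the stability of the curvature-dimension condition for negative dimensions under concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oshima proved that the $\CD(K,N)$ condition with $N<0$ passes to limits in the concentration topology. We give a short proof of this theorem, starting from the definition of the observable distance. The main step is to show that the constraint in the Kantorovich dual problem passes to such limits.
\end{abstract}

\maketitle

\section{Introduction}
An mm-space is a complete separable metric space carrying a Borel probability measure. Such spaces arise as limits of Riemannian manifolds, and a basic question is which curvature bounds survive in the limit.

The curvature bound considered here is the curvature-dimension condition $\CD(K,N)$. Lott--Villani \cite{LV} and Sturm \cite{St1,St2} formulated it as a convexity property of entropy along Wasserstein geodesics, and Ohta \cite{Ohta} extended it to $N<0$. The convergence considered here is Gromov's concentration \cite{Gromov}, which compares two spaces only through their $1$-Lipschitz functions. It is weaker than $\Box$-convergence, and the distance functions themselves need not converge. Nevertheless, Funano--Shioya and Kazukawa--Ozawa--Suzuki showed the following.

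\begin{thm}[{\cite[Theorem 1.2]{FS}, \cite[Theorem 1.1]{KOS}}]
For each $K\in\R$, the $\CD(K,\infty)$ mm-spaces form a closed set in the concentration topology.
\end{thm}

For $N<0$, Magnabosco--Rigoni--Sosa \cite{MRS} proved stability under a stronger convergence, and Oshima \cite{Oshima} proved it under concentration. Our purpose is to give a simpler proof of Oshima's theorem.

\begin{mthm}[{\cite[Main Theorem 1.3]{Oshima}}]\label{main1}
Let $K\in\R$ and $N<0$, and let $X_n$, $n\in\N$, be $\CD(K,N)$ mm-spaces which concentrate to an mm-space $Y$. In the case $K<0$, assume also that
\begin{equation}\label{diam}
\limsup_{n\to\infty}\diam X_n\le\frac{\pi}{\sqrt{-K}}.
\end{equation}
Then $Y$ is a $\CD(K,N)$ space.
\end{mthm}

\begin{rem}
The inequality \eqref{diam} is assumed to be strict in \cite{Oshima}. Allowing equality requires no extra work here.
\end{rem}

Oshima also showed that some bound on the diameter is needed. For completeness we include this result, with a slightly shorter version of the same construction.

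\begin{mthm}[{\cite[Main Theorem 1.5]{Oshima}}]\label{main2}
Let $K,N<0$ and $D\ge\pi\sqrt{(N-1)/K}$. The circle of diameter $D$ carries probability measures $e^{-f_n}\vol$, with $f_n$ smooth, for which it satisfies $\CD(K,N)$ and $\Box$-converges to a two-point space of diameter $D$.
\end{mthm}

As usual, Main Theorem \ref{main1} is proved by lifting two measures from $Y$ to $X_n$, joining the lifts by a geodesic, and returning to $Y$. The difficulty is to lift without increasing the Wasserstein distance in the limit. The only earlier proof known to us is that of \cite{Oshima}, which follows \cite{FS} and Ozawa--Yokota \cite{OY}. It uses maps $X_n\to Y$ which are almost $1$-Lipschitz outside exceptional sets, cuts $Y$ into small cells, and constructs a transport between the preimages of each pair of cells. It then takes two successive limits, with estimates depending on the sign of $K$. A further approximation removes the assumption of bounded densities with compact support.

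We instead realize all the spaces on one probability space and lift a density by taking its conditional expectation. The Wasserstein distance is controlled by Kantorovich duality, because the dual constraint passes to the limit (Lemma \ref{constraint}). To see this, we apply the definition of concentration to the distance function from a superlevel set of a potential. No partition is needed, and all densities and all signs of $K$ are treated at once. Apart from Kantorovich duality, the proof of Main Theorem \ref{main1} uses only textbook measure theory and functional analysis. In particular, it quotes no theorem about the concentration topology.

Several ingredients have precedents. Sturm \cite{St1} transferred densities through a coupling of the reference measures to prove stability under $\mathbb D$-convergence. Nakajima \cite{Nak} described the observable distance by couplings, and Gigli--Vincini \cite{GV} used couplings to compare functions along a concentrating sequence. Duality for $W_1$, followed by the removal of a small part of a transport plan, is used for a pair of cells in \cite[Lemma 3.13]{FS}. Closest to our approach is a remark of Gigli--Suzuki--Vincini \cite[Remark 5.59]{GSV} on extended metric measure spaces of uniformly bounded diameter. They treat $W_1$ by compactness of Kantorovich potentials, leave open whether the dual constraint for $W_p$, $p>1$, is stable, and point out the connection with the stability of the $\CD$ condition. Lemma \ref{constraint} supplies this step for $p=2$ in the setting of mm-spaces.

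The paper is organized as follows. Sections \ref{sec:pre} and \ref{sec:mm} recall standard facts and definitions. Section \ref{sec:lem} contains the lemmas which carry measures from $Y$ to $X_n$ and back. The two main theorems are proved in Sections \ref{sec:main1} and \ref{sec:main2}.

\section*{Notations}
\begin{itemize}
\item $a\land b$ is the smaller of two real numbers $a$ and $b$.
\item $\P(X)$, $C_b(X)$ and $\Lip_L(X)$ consist of the Borel probability measures, the bounded continuous functions and the $L$-Lipschitz functions on $X$, respectively.
\item $\Cpl(\nu_0,\nu_1)$ consists of the probability measures on the product whose marginals are $\nu_0$ and $\nu_1$.
\item $\|\cdot\|_q$ is the $L^q$ norm, and the index $i$ ranges over $\{0,1\}$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}
Let $(X,d_X)$ be a complete separable metric space. For $\nu_0,\nu_1\in\P(X)$ and $R>0$, put
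\[
W_2(\nu_0,\nu_1)^2:=\min_{\gamma}\int d_X^2\,d\gamma,\qquad
T_R(\nu_0,\nu_1):=\min_{\gamma}\int (d_X\land R)^2\,d\gamma,
\]
where $\gamma$ ranges over $\Cpl(\nu_0,\nu_1)$. Both minima are attained \cite[Theorem 4.1]{Villani}, and $\Opt(\nu_0,\nu_1)$ is the set of minimizers of the first. The function $W_2$ is a metric on the set $\P_2(X)$ of measures with finite second moment. Any measure at finite $W_2$-distance from an element of $\P_2(X)$ lies in $\P_2(X)$.

\begin{prop}[Kantorovich duality, {\cite[Theorem 5.10]{Villani}}]\label{duality}
For any $\nu_0,\nu_1\in\P(X)$ and $R>0$, there are $f,g\in\Lip_{2R}(X)$ with $|f|,|g|\le R^2$ such that $f(x)+g(x')\le(d_X(x,x')\land R)^2$ for all $x,x'\in X$ and
\[
T_R(\nu_0,\nu_1)=\int f\,d\nu_0+\int g\,d\nu_1.
\]
\end{prop}

The bounds on $f$ and $g$ come from choosing them to be $c$-transforms of each other for $c=(d_X\land R)^2$, normalized by $\sup f=0$.

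We also use the following form of Vitali's convergence theorem.

\begin{prop}\label{Vitali}
Let $1\le q<\infty$. On a probability space, suppose that $u_n\to u$ in measure and that $|u_n|\le v_n$, where $v_n$ converges in $L^q$. Then $u_n\to u$ in $L^q$.
\end{prop}

\section{Concentration and the curvature-dimension condition}\label{sec:mm}
A \emph{parameter} of an mm-space $(X,d_X,\mu_X)$ is a Borel map $\varphi:[0,1)\to X$ which pushes the Lebesgue measure $\LL^1$ forward to $\mu_X$. The \emph{Ky Fan distance} between two measurable functions $u,v$ on a probability space is the infimum of those $\varepsilon>0$ for which $\{|u-v|>\varepsilon\}$ has measure at most $\varepsilon$. It metrizes convergence in measure.

\begin{dfn}[Concentration, \cite{Gromov,Shioya}]\label{conc}
A sequence of mm-spaces $X_n$ \emph{concentrates} to an mm-space $Y$ if their observable distance tends to zero. This means that there are parameters $\varphi_n$ of $X_n$ and $\psi_n$ of $Y$ such that the Hausdorff distance between
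\[
\{f\circ\varphi_n\mid f\in\Lip_1(X_n)\}\quad\text{and}\quad\{g\circ\psi_n\mid g\in\Lip_1(Y)\},
\]
taken with respect to the Ky Fan distance, tends to zero.
\end{dfn}

Let $K\in\R$ and $N<0$. The \emph{R\'enyi entropy} of $\nu\in\P(X)$ is
\[
S_{N,\mu_X}(\nu):=\int\rho^{1-1/N}\,d\mu_X\qquad\text{if }\nu=\rho\mu_X,
\]
and it is $\infty$ if $\nu$ is not absolutely continuous. We write $\D(S_{N,\mu_X})$ for the set where it is finite. Let $s_\kappa(\theta)$ be $\sin(\sqrt\kappa\theta)/(\sqrt\kappa\theta)$, $1$, or $\sinh(\sqrt{-\kappa}\theta)/(\sqrt{-\kappa}\theta)$ according as $\kappa>0$, $\kappa=0$, or $\kappa<0$, with $s_\kappa(0):=1$. For $t\in[0,1]$ and $\theta\ge0$, put
\[
\tau^{(t)}_{K,N}(\theta):=t\left(\frac{s_{K/(N-1)}(t\theta)}{s_{K/(N-1)}(\theta)}\right)^{1-1/N},
\]
except that the value is $\infty$ when $K<0$ and $\theta\ge\pi\sqrt{(N-1)/K}$. As in \cite{Oshima}, we write $\tau^{(t),0}_{K,N}:=\tau^{(1-t)}_{K,N}$ and $\tau^{(t),1}_{K,N}:=\tau^{(t)}_{K,N}$.

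\begin{dfn}[Curvature-dimension condition, \cite{Ohta,Oshima}]
An mm-space $X$ is a \emph{$\CD(K,N)$ space} if every pair $\nu_i=\rho_i\mu_X\in\P_2(X)\cap\D(S_{N,\mu_X})$ admits a $W_2$-geodesic $\{\nu_t\}_{t\in[0,1]}$ joining it and a coupling $\pi\in\Opt(\nu_0,\nu_1)$ such that
\begin{equation}\label{CD}
S_{N',\mu_X}(\nu_t)\le\sum_{i=0}^1\int\tau^{(t),i}_{K,N'}(d_X(x_0,x_1))\,\rho_i(x_i)^{-1/N'}\,d\pi(x_0,x_1)
\end{equation}
whenever $t\in[0,1]$, $N'\in[N,0)$ and $\nu_0,\nu_1\in\D(S_{N',\mu_X})$.
\end{dfn}

\section{Lifts and limits of measures}\label{sec:lem}
Throughout this section, $(X_n,d_n,\mu_n)$ are mm-spaces which concentrate to $(Y,d_Y,\mu_Y)$. No curvature bound is assumed.

We first glue the parameters in Definition \ref{conc} along $Y$. Disintegrate $(\psi_n,\varphi_n)_*\LL^1$ as $\mu_Y(dy)\,k_n(y,dx)$, and put
\[
\Omega:=Y\times\prod_{n\in\N}X_n,\qquad \PP:=\mu_Y(dy)\bigotimes_{n\in\N}k_n(y,dx_n).
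\]
The coordinate maps $\eta:\Omega\to Y$ and $\xi_n:\Omega\to X_n$ have the same joint law as $\psi_n$ and $\varphi_n$. \emph{We regard functions on $Y$ and on $X_n$ as functions on $\Omega$}, by composing them with $\eta$ and $\xi_n$. Thus $L^q(\mu_Y)$ and $L^q(\mu_n)$ are subspaces of $L^q(\PP)$, which is separable for $1\le q<\infty$. The conditional expectations given $\eta$ and given $\xi_n$ are denoted by
\[
E_Y:L^q(\PP)\to L^q(\mu_Y),\qquad E_n:L^q(\PP)\to L^q(\mu_n).
\]
They are contractions, and they send probability densities to probability densities. All the lemmas below apply equally to any subsequence of $\{X_n\}$, with the same $\Omega$.

\begin{lem}\label{basic}
Let $L>0$ and $1\le q<\infty$.
\begin{enumerate}
\item Every $f\in\Lip_L(Y)$ is the limit in measure of some sequence $f_n\in\Lip_L(X_n)$.
\item Every uniformly bounded sequence $f_n\in\Lip_L(X_n)$ has a subsequence which converges a.e.\ to an element of $\Lip_L(Y)$.
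\item For every $f\in L^q(\mu_Y)$, we have $E_nf\to f$ in $L^q(\PP)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Ky Fan distance between two functions depends only on their joint law. Hence the Hausdorff distance between $\Lip_1(X_n)$ and $\Lip_1(Y)$, as sets of functions on $\Omega$, tends to zero. After scaling, this gives (1).

In (2), the same fact gives $g_n\in\Lip_L(Y)$ with $f_n-g_n\to0$ in measure. By truncation we may take the $g_n$ uniformly bounded. Since $Y$ is separable, a subsequence of $g_n$ converges pointwise, and $f_n-g_n\to0$ a.e.\ along a further subsequence.

Since the $E_n$ are contractions, it is enough to prove (3) for bounded Lipschitz functions $f$, which are dense in $L^q(\mu_Y)$. Take $f_n$ as in (1), truncated so as to be uniformly bounded. As $E_nf_n=f_n$, we get $\|E_nf-f\|_q\le2\|f_n-f\|_q\to0$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{constraint}
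Let $R>0$, and let $f_n,g_n$ be Borel functions on $X_n$ with
\[
f_n(x)+g_n(x')\le(d_n(x,x')\land R)^2\qquad(x,x'\in X_n).
\]
If $f_n$ and $g_n$ converge a.e.\ to continuous functions $f$ and $g$ on $Y$, then
\[
f(y)+g(y')\le d_Y(y,y')^2\qquad(y,y'\in\supp\mu_Y).
\]
\end{lem}

\begin{proof}
Fix $y,y'\in\supp\mu_Y$ and $a<f(y)$. Since $\{f>a\}$ has positive measure, the set $A_n:=\{f_n>a\}\subset X_n$ is nonempty for large $n$. The function $u_n:=\dist(\cdot,A_n)\land R$ is $1$-Lipschitz and satisfies
\[
a+g_n\le u_n^2\quad\text{on }X_n,\qquad u_n=0\quad\text{on }\{f_n>a\}.
\]
By Lemma \ref{basic} (2), a subsequence of $u_n$ converges a.e.\ to some $u\in\Lip_1(Y)$. It follows that the sets $\{a+g>u^2\}$ and $\{f>a,\ u\ne0\}$ are $\mu_Y$-null. Being open, they do not meet $\supp\mu_Y$. Therefore $u(y)=0$ and
\[
a+g(y')\le u(y')^2\le d_Y(y,y')^2.
\]
Now let $a\uparrow f(y)$.
\end{proof}

We can now lift a pair of measures from $Y$ to $X_n$.

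\begin{lem}\label{lift}
Let $\nu_i=\rho_i\mu_Y\in\P_2(Y)$. For large $n$ there are $\nu_i^n=\rho_i^n\mu_n\in\P_2(X_n)$ such that
\begin{enumerate}
\item $\limsup_{n}W_2(\nu_0^n,\nu_1^n)\le W_2(\nu_0,\nu_1)$,
\item $\rho_i^n\to\rho_i$ in $L^q(\PP)$ for every $q\in[1,\infty)$ with $\rho_i\in L^q(\mu_Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W:=W_2(\nu_0,\nu_1)$ and $\lambda_i^n:=(E_n\rho_i)\mu_n$. We claim that
\begin{equation}\label{TR}
\limsup_{n\to\infty}T_R(\lambda_0^n,\lambda_1^n)\le W^2\qquad\text{for every }R>0.
\end{equation}
Let $f_n,g_n$ be given by Proposition \ref{duality} for $\lambda_0^n,\lambda_1^n$. By Lemma \ref{basic} (2), there is a subsequence which realizes the upper limit and along which $f_n,g_n$ converge a.e.\ to some $f,g\in\Lip_{2R}(Y)$. Along it, dominated convergence gives
\[
T_R(\lambda_0^n,\lambda_1^n)=\int_\Omega(f_n\rho_0+g_n\rho_1)\,d\PP\longrightarrow\int f\,d\nu_0+\int g\,d\nu_1.
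\]
Integrating the conclusion of Lemma \ref{constraint} against an optimal coupling of $\nu_0$ and $\nu_1$ shows that this limit is at most $W^2$. This proves \eqref{TR}.

By \eqref{TR}, we may choose $R_n\to\infty$ so slowly that $c_n:=T_{R_n}(\lambda_0^n,\lambda_1^n)$ satisfies $\limsup_nc_n\le W^2$. Let $\gamma_n$ be a coupling which attains $c_n$. Then $\gamma_n(\{d_n\ge R_n\})\le c_n/R_n^2\to0$, so there are bounded Borel sets $G_n\subset\{d_n<R_n\}$ with $m_n:=\gamma_n(G_n)\to1$. Let $\nu_0^n$ and $\nu_1^n$ be the marginals of $m_n^{-1}\gamma_n|_{G_n}$. They have bounded support and satisfy $W_2(\nu_0^n,\nu_1^n)^2\le c_n/m_n$, which gives (1). Their densities satisfy
\[
0\le m_n\rho_i^n\le E_n\rho_i,\qquad\|E_n\rho_i-m_n\rho_i^n\|_1=1-m_n\to0.
\]
Hence (2) follows from Lemma \ref{basic} (3) and Proposition \ref{Vitali}.
\end{proof}

The last lemma takes us back from $X_n$ to $Y$.

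\begin{lem}\label{limit}
Let $1<q_0<\infty$ and $0\le C<\infty$. Suppose that probability densities $\rho_i^n$ on $X_n$ converge weakly in $L^{q_0}(\PP)$ to $h_i$, and that $\pi_n\in\Cpl(\rho_0^n\mu_n,\rho_1^n\mu_n)$ satisfy $\limsup_n\int d_n^2\,d\pi_n\le C^2$. Put $\rho_i:=E_Yh_i$ and $\nu_i:=\rho_i\mu_Y\in\P(Y)$.
\begin{enumerate}
\item We have $W_2(\nu_0,\nu_1)\le C$.
\item If $W_2(\nu_0,\nu_1)=C$, then there are $\pi\in\Opt(\nu_0,\nu_1)$ and a subsequence along which $(d_n)_*\pi_n\to(d_Y)_*\pi$ weakly and
\begin{equation}\label{rhs}
\int\tau(d_n)\,\rho_i^n(x_i)^{q-1}\,d\pi_n\longrightarrow\int\tau(d_Y)\,\rho_i(y_i)^{q-1}\,d\pi
\end{equation}
for every $\tau\in C_b([0,\infty))$ and every $q\in(1,\infty)$ such that $\rho_i^n\to\rho_i$ strongly in $L^q(\PP)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z:=\R^{\N}$ with the product topology, and let $\{a_k\}_{k\in\N}$ be dense in $Y$. The map $y\mapsto(d_Y(y,a_k))_k$ is a continuous injection between Polish spaces, so it identifies $Y$, as a Borel space, with a Borel subset of $Z$ \cite[Section 15.A]{Kechris}. The lower semicontinuous function $\delta(z,z'):=\sup_k|z_k-z'_k|$ on $Z\times Z$ restricts to $d_Y$ on $Y\times Y$. Applying Lemma \ref{basic} (1) to each coordinate, we obtain continuous maps $p_n:X_n\to Z$ such that
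\[
\delta(p_n(x),p_n(x'))\le d_n(x,x'),\qquad p_n\circ\xi_n\to\eta\quad\text{in measure}.
\]
For $F\in C_b(Z)$, we then have $F\circ p_n\to F|_Y$ in measure, and hence strongly in the dual of $L^{q_0}(\PP)$. Thus
\[
\int_\Omega(F\circ p_n)\rho_i^n\,d\PP\longrightarrow\int_\Omega F|_Y\,h_i\,d\PP=\int F\,d\nu_i,
\]
that is, $(p_n)_*(\rho_i^n\mu_n)\to\nu_i$ weakly on $Z$.

Let $\Lambda_n\in\P(Z\times Z\times[0,\infty))$ be the image of $\pi_n$ under
\[
(x_0,x_1)\mapsto(p_n(x_0),p_n(x_1),d_n(x_0,x_1)).
\]
Its first two marginals converge, and its third marginals are tight by Chebyshev's inequality. By Prokhorov's theorem, a subsequence converges weakly to some $\Lambda$, whose projection $\pi$ to $Z\times Z$ belongs to $\Cpl(\nu_0,\nu_1)$. Like each $\Lambda_n$, the measure $\Lambda$ is concentrated on the closed set $\{(z_0,z_1,r)\mid\delta(z_0,z_1)\le r\}$. Therefore
\[
W_2(\nu_0,\nu_1)^2\le\int d_Y^2\,d\pi\le\int r^2\,d\Lambda\le\liminf_{n\to\infty}\int r^2\,d\Lambda_n\le C^2,
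\]
which proves (1).

If $W_2(\nu_0,\nu_1)=C$, these are all equalities. So $\pi$ is optimal and $r=d_Y(z_0,z_1)$ holds $\Lambda$-a.e. For every $F\in C_b(Z)$, the convergence of $\Lambda_n$ now gives
\begin{equation}\label{test}
\int\tau(d_n)\,F(p_n(x_i))\,d\pi_n\longrightarrow\int\tau(d_Y)\,F(y_i)\,d\pi.
\end{equation}
The case $F=1$ is the convergence of $(d_n)_*\pi_n$. The left-hand sides of \eqref{rhs} and \eqref{test} differ by at most $\|\tau\|_\infty e_n$, and the right-hand sides by at most $\|\tau\|_\infty e$, where
\[
e_n:=\int_\Omega\bigl|(\rho_i^n)^{q-1}-F\circ p_n\bigr|\,\rho_i^n\,d\PP,\qquad e:=\int\bigl|\rho_i^{q-1}-F\bigr|\,d\nu_i.
\]
Proposition \ref{Vitali}, with the $L^1$-convergent majorant $(\rho_i^n)^q+\|F\|_\infty\rho_i^n$, shows that $e_n\to e$. Since $\rho_i^{q-1}\in L^1(\nu_i)$ and $C_b(Z)$ is dense in $L^1(\nu_i)$, we can make $e$ arbitrarily small. This proves \eqref{rhs}.
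\end{proof}

\section{Proof of Main Theorem \ref{main1}}\label{sec:main1}
We keep the notation of Section \ref{sec:lem}. The sign of $K$ and the assumption \eqref{diam} enter only through the following fact.
\begin{itemize}
\item[$(*)$] For each $N'<0$, there is a closed interval $J\subset[0,\infty)$ which contains all values of $d_n$ for large $n$, and on which every $\tau^{(t)}_{K,N'}$ is bounded and continuous.
\end{itemize}
Indeed, if $K\ge0$, then $0\le\tau^{(t)}_{K,N'}\le t$ and we take $J=[0,\infty)$. If $K<0$, we take $J=[0,D]$ with $\pi/\sqrt{-K}<D<\pi\sqrt{(N'-1)/K}$.

\begin{proof}[Proof of Main Theorem $\ref{main1}$]
Let $\nu_i=\rho_i\mu_Y\in\P_2(Y)\cap\D(S_{N,\mu_Y})$, and put $W:=W_2(\nu_0,\nu_1)$ and $q_0:=1-1/N$. Take $\nu_i^n=\rho_i^n\mu_n$ from Lemma \ref{lift}. After discarding finitely many $n$, we have $\nu_i^n\in\P_2(X_n)\cap\D(S_{N,\mu_n})$, and $d_n$ takes its values in the interval given by $(*)$ for $N'=N$. The $\CD(K,N)$ condition of $X_n$ provides a geodesic $\{\nu_t^n\}_{t\in[0,1]}$ and $\pi_n\in\Opt(\nu_0^n,\nu_1^n)$ satisfying \eqref{CD}.

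We first find the coupling. Lemma \ref{limit} (2) applies with $h_i=\rho_i$ and $C=W$. It gives $\pi\in\Opt(\nu_0,\nu_1)$ and a subsequence, to which we pass. Let $N'\in[N,0)$ satisfy $\nu_0,\nu_1\in\D(S_{N',\mu_Y})$, and put $q:=1-1/N'$. Then $\rho_i^n\to\rho_i$ in $L^q(\PP)$ by Lemma \ref{lift} (2). The measures $(d_n)_*\pi_n$ for large $n$, and hence their limit $(d_Y)_*\pi$, are concentrated on the interval $J$ of $(*)$. We may therefore use \eqref{rhs} with a bounded continuous extension of $\tau^{(t),i}_{K,N'}|_J$. Together with \eqref{CD} on $X_n$, it gives, for every $t\in[0,1]$,
\begin{equation}\label{bound}
\limsup_{n\to\infty}S_{N',\mu_n}(\nu_t^n)\le\sum_{i=0}^1\int\tau^{(t),i}_{K,N'}(d_Y)\,\rho_i(y_i)^{-1/N'}\,d\pi<\infty.
\end{equation}

Next we find the geodesic. By \eqref{CD} and \eqref{bound} with $N'=N$, we can write $\nu_t^n=\rho_t^n\mu_n$, where $\{\rho_t^n\}_n$ lies in a closed ball $B_t$ of $L^{q_0}(\PP)$. In the weak topology, $B_t$ is compact and metrizable. By Tychonoff's theorem, the sequence $n\mapsto(\rho_t^n)_{t\in[0,1]}$ has a cluster point $(h_t)_{t\in[0,1]}$ in $\prod_tB_t$. Put
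\[
\nu_t:=(E_Yh_t)\mu_Y.
\]
This agrees with the given measures at $t=0,1$, since $h_i=\rho_i$. For any $s,t\in[0,1]$, the metrizability of $B_s\times B_t$ gives a subsequence of $(\rho_s^n,\rho_t^n)$ converging weakly to $(h_s,h_t)$. We apply Lemma \ref{limit} (1) along it to optimal couplings of $\nu_s^n$ and $\nu_t^n$. Since $W_2(\nu_s^n,\nu_t^n)=|s-t|W_2(\nu_0^n,\nu_1^n)$, we obtain
\[
W_2(\nu_s,\nu_t)\le|s-t|\,W.
\]
Thus $\nu_t\in\P_2(Y)$, and the triangle inequality forces equality. So $\{\nu_t\}_{t\in[0,1]}$ is a geodesic.

Finally, let $N'$ and $q$ be as above. The functional $h\mapsto\|h\|_q^q\in[0,\infty]$ on $L^{q_0}(\PP)$ is convex, and it is lower semicontinuous by Fatou's lemma. Hence it is weakly lower semicontinuous, and
\[
S_{N',\mu_Y}(\nu_t)=\|E_Yh_t\|_q^q\le\|h_t\|_q^q\le\limsup_{n\to\infty}S_{N',\mu_n}(\nu_t^n).
\]
With \eqref{bound}, this is the inequality \eqref{CD} on $Y$. Neither $\pi$ nor the geodesic depends on $N'$, so $Y$ is a $\CD(K,N)$ space.
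\end{proof}

\begin{rem}
The reduced condition $\CD^*(K,N)$ is obtained by replacing $\tau^{(t)}_{K,N'}(\theta)$ with $t\,s_{K/N'}(t\theta)/s_{K/N'}(\theta)$. For $K\ge0$ these coefficients also satisfy $(*)$. The same proof therefore gives the stability of $\CD^*(K,N)$ for $K\ge0$, which is stated in \cite[Remark 1.4]{Oshima}.
\end{rem}

\section{Proof of Main Theorem \ref{main2}}\label{sec:main2}
As in \cite{Oshima}, we smooth the non-integrable weight $|\sin|^{N-1}$; only the smoothing is different. We use two known facts. First, a circle with a smooth weight $e^{-f}$ is a $\CD(K,N)$ space if $\Ric_N=f''-(f')^2/(N-1)\ge K$, where derivatives are taken in arc length \cite[Theorem 4.10]{Ohta}. Second, weak convergence of probability measures on a fixed complete separable metric space implies $\Box$-convergence \cite[Proposition 4.12]{Shioya}.

\begin{proof}[Proof of Main Theorem $\ref{main2}$]
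Put $b:=\pi/D$. On the circle $\R/2D\mathbb Z$, define
\[
v(s):=\sin bs,\qquad w_n:=\sqrt{v^2+n^{-2}},\qquad e^{-f_n}:=w_n^{N-1}/M_n,
\]
where $M_n:=\int w_n^{N-1}\,d\vol$. Differentiating $w_n^2$ twice and using $|w_n'|\le|v'|$, we get $w_nw_n''\ge vv''\ge-b^2w_n^2$. Hence
\[
f_n''-\frac{(f_n')^2}{N-1}=(1-N)\frac{w_n''}{w_n}\ge(N-1)b^2\ge K,
\]
and the weighted circle is a $\CD(K,N)$ space.

By monotone convergence, $M_n\to\int|v|^{N-1}\,d\vol=\infty$, while the functions $w_n^{N-1}$ are uniformly bounded outside any neighborhood of $\{0,D\}$. The measures $e^{-f_n}\vol$ are invariant under $s\mapsto s+D$, so they converge weakly to $(\delta_0+\delta_D)/2$. This gives the $\Box$-convergence.
\end{proof}

The Wasserstein space over two points has no nonconstant geodesic, and $\Box$-convergence implies concentration \cite[Proposition 5.5]{Shioya}. Thus the assumption \eqref{diam} cannot be dropped from Main Theorem \ref{main1}.

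\end{document}
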